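\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Linf}{\mathcal{L}_\infty}
\newcommand{\Einf}{\mathbb{E}_\infty}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\pt}{\mathrm{pt}}
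\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\DeclareMathOperator*{\colim}{colim}

\title{Lie correspondences in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that partition $\Linf$-algebras classify unipotent groups and $p$-groups, with no restriction on the prime $p$ or on the nilpotency class. Over a perfect field of characteristic $p$, every smooth connected unipotent group is obtained, up to a purely inseparable isogeny, by integrating a nilpotent partition $\Linf$-algebra of the same dimension concentrated in degree one. After inverting isogenies, integration gives equivalences of categories with perfect unipotent groups, with finite $p$-groups, and with their higher analogues. For every $p$, we construct a group for which the isogeny cannot be removed.

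\medskip

Over an algebraically closed field, we then identify absolute partition $\Linf$-algebras up to $\pi$-equivalences with simplicial groups endowed with infinite products, and with connected solvable $\Einf$-coalgebras. This $\infty$-category is monadic over spaces but not over chain complexes, which answers a question of Roca i Lucio.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In characteristic zero, the Baker--Campbell--Hausdorff formula turns a nilpotent Lie algebra into a group, and no information is lost. This statement has two classical forms. The geometric one is an equivalence between finite dimensional nilpotent Lie algebras and unipotent algebraic groups. The group theoretic one, due to Malcev, is an equivalence between nilpotent rational Lie algebras and uniquely divisible nilpotent groups. Quillen extended the latter to complete simplicial objects and built rational homotopy theory on it \cite{Qui69}.

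\medskip

\textbf{Positive characteristic.} The formula has denominators, so it does not make sense in characteristic $p$. Lazard proved that it still gives an equivalence between finite $p$-groups and Lie rings of $p$-power order when the nilpotency class is less than $p$. He asked for algebraic structures that could replace Lie rings beyond this range \cite{Laz54}. Restricted Lie algebras are not enough, since they only see the first Frobenius kernel of an algebraic group.

\medskip

\textbf{Partition $\Linf$-algebras.} Roca i Lucio proposed in \cite{RiL} to use partition $\Linf$-algebras, which are point-set models \cite{BCN} for the spectral partition Lie algebras of Brantner and Mathew \cite{BM}. He constructed an integration functor $\R$ with values in Kan complexes, and an analogue $\HF$ of the Baker--Campbell--Hausdorff formula whose coefficients are $\pm1$. When $\g$ is finite dimensional, nilpotent and concentrated in degree $1$, this formula is a polynomial group law on $\g$. We denote the resulting algebraic group by $\exp(\g)$.

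Two problems are left open in \cite{RiL}. The first is whether integration gives Lie correspondences in characteristic $p$. The second concerns \emph{absolute} partition $\Linf$-algebras, in which infinite sums of operations are part of the structure. Call a morphism a $\pi$-equivalence if it induces isomorphisms on $\pi_n(\R(-),0)$ for all $n\geq1$. In characteristic zero, inverting these maps gives an $\infty$-category of algebras over a monad on chain complexes. The question is whether this remains true in characteristic $p$. We solve both problems.

\medskip

\textbf{Main results.} Let $\kk$ be a perfect field of characteristic $p>0$. By a \emph{nilpotent algebra} we mean a nilpotent partition $\Linf$-algebra of finite total dimension. Our first result is Lie's third theorem.

\begin{theoremintro}[Corollary \ref{cor:third}]\label{A}
Let $G$ be a smooth connected unipotent group over $\kk$. There exist a nilpotent algebra $\g$ concentrated in degree $1$, with $\dim\g=\dim G$, and a purely inseparable isogeny $\exp(\g)\to G$. In particular, the groups $(\g,\HF)$ are exactly the groups of $\kk$-points of smooth connected unipotent groups.
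\end{theoremintro}

To obtain an equivalence of categories, we allow $\infty$-morphisms between nilpotent algebras. We call one an \emph{isogeny} if it induces a weak equivalence on $\R(-\otimes R)$ for every perfect ring $R$. In degree $1$, this means that it integrates to a purely inseparable isogeny. We say that $\g$ is \emph{transitive} if all the Maurer--Cartan elements of $\g\otimes\overline{\kk}$ are gauge equivalent.

\begin{theoremintro}[Theorems \ref{thm:stacks} and \ref{thm:groups}]\label{B}
After inverting isogenies, integration gives equivalences between:
\begin{enumerate}
\item nilpotent algebras in degree $1$ and connected perfect unipotent groups;
\item transitive nilpotent algebras in degrees $0$ and $1$ and all perfect unipotent groups;
\item if $\kk$ is algebraically closed, the algebras in (2) with $\dim\g_0=\dim\g_1$ and finite $p$-groups;
\item nilpotent algebras in degrees $\geq0$ and unipotent stacks, that is, finite towers of principal fibrations with fibers $K(\Ga,n)$ over perfect rings.
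\end{enumerate}
\end{theoremintro}

Thus there is a correspondence for finite $p$-groups of every class. A group of order $p^m$ is the stabilizer of a Maurer--Cartan element in an algebra of dimension $2m$. The isogeny in Theorem \ref{A} is necessary.

\begin{theoremintro}[Theorem \ref{thm:counter}]\label{C}
For every prime $p$, there is a smooth connected unipotent group of dimension $3p$ over $\Fp$ which is not isomorphic, over any field of characteristic $p$, to $\exp(\g)$ for a nilpotent algebra $\g$ in degree $1$.
\end{theoremintro}

\textbf{Abstract groups.} Assume now that $\kk$ is algebraically closed. The group theoretic partner of an absolute algebra should be a group in which infinite products are part of the structure. We define an \emph{absolute $p$-group} as an algebra over the monad which sends a set to the free group on it, completed along its lower $p$-central series. Pro-$p$ groups are examples. An $\Einf$-coalgebra is \emph{solvable} if its homology is spanned by classes fixed by the Frobenius operation.

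\begin{theoremintro}[Theorem \ref{thm:absolute}]\label{D}
The following $\infty$-categories are equivalent:
\begin{enumerate}
\item qp-complete absolute partition $\Linf$-algebras up to $\pi$-equivalences;
\item simplicial absolute $p$-groups up to weak equivalences;
\item pointed connected solvable $\Einf$-coalgebras over $\kk$.
\end{enumerate}
The simplicial group which corresponds to $\g$ has underlying space $\Omega_0\R(\g)$.
\end{theoremintro}

No nilpotence or finiteness is assumed. The answer to the second problem follows.

\begin{theoremintro}[Theorem \ref{thm:monadic}]\label{E}
This $\infty$-category is monadic over spaces. It is not monadic over chain complexes, nor over any semiadditive $\infty$-category.
\end{theoremintro}

\textbf{Relationship with previous work.} Theorems \ref{A} and \ref{B} use the theory of perfect $\Einf$-algebras of Burklund and Subramanian \cite{BS}, who embed these algebras into stacks in the spirit of To\"en \cite{Toe06}. Perfect algebras are large. The new step is to approximate them by $\Einf$-algebras with a prescribed finite list of cells, which are the same thing as nilpotent algebras. For finite $p$-groups, the existence of two-term models is implicit in the work of Mandell \cite{Man01}. The proof of Theorem \ref{C} adapts the use of Steenrod operations in Carlsson's counterexample to the equivariant Moore space problem \cite{Car81}.

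Theorem \ref{D} uses the results of Bachmann and Burklund \cite{BB} and the rectification theorem of Petersen, Roca i Lucio and Yalin \cite{PRY}. Bachmann and Burklund identify the \emph{simply connected} solvable coalgebras with simply connected $p$-complete spaces, extending \cite{Man01}. Theorem \ref{D} identifies all the connected ones. The completion of simplicial free groups goes back to \cite{Qui69} and \cite[Chapter IV]{BK72}, and the tower in Proposition \ref{prop:hurewicz} is modelled on that of Dror and Dwyer \cite{DD77}.

\subsection*{Conventions}
We follow the notation and the shifted homological grading of \cite{RiL}. The ground field $\kk$ is perfect of characteristic $p>0$, and $\mathsf{D}(\kk)$ is its derived $\infty$-category. A \emph{perfect ring} is a discrete commutative $\kk$-algebra with bijective Frobenius. Limits, colimits and tensor products are derived. A \emph{perfect unipotent group} is the perfection $G^{\perf}$ of a unipotent group $G$ of finite type over $\kk$, that is, the restriction of its functor of points to perfect rings.

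\section{Nilpotent partition $\Linf$-algebras}

In this section we translate nilpotent algebras and their integration into the language of $\Einf$-algebras. This is a form of Koszul duality.

\subsection{Chevalley--Eilenberg algebras}
Let $\E$ be the Barratt--Eccles operad. A partition $\Linf$-algebra is an algebra over $\Omega(\E^{\mathrm{nu}})^*$. It is a chain complex with operations $l_n^w$ of degree $-|w|-1$, indexed by the basis elements $w$ of $\E(n)$ for $n\geq2$. It is \emph{nilpotent} if only finitely many composites of these operations are non-zero.

The model category of dg $\E$-algebras \cite{BF04} presents the $\infty$-category of $\Einf$-algebras over $\kk$, see \cite{Hin15}. We write $\mathsf{CAlg}$ for the $\infty$-category of \emph{augmented} $\Einf$-algebras, and $\kk\{x_n\}$ for the free one on a class of cohomological degree $n$.

\begin{definition}[Cell algebra]\label{def:cell}
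An object $A$ of $\mathsf{CAlg}$ is a \emph{cell algebra of type} $(n_1,\dots,n_m)$ if there is a sequence $\kk=A_0\to\cdots\to A_m\simeq A$ in $\mathsf{CAlg}$ with
\[
A_i\simeq A_{i-1}\otimes_{\kk\{x_{n_i+1}\}}\kk .
\]
\end{definition}

Cell algebras are compact objects of $\mathsf{CAlg}$.

Let $\g$ be a nilpotent algebra. The group $\Sy_n$ acts freely on the basis of $\E(n)$. Hence the norm map identifies the operations of arity $n$ with a linear map $\g^*\to\E(n)\otimes_{\Sy_n}(\g^*)^{\otimes n}$. Together with the dual of $d_\g$, these maps define a derivation of the free $\E$-algebra on $\g^*$. The relations of $\Omega(\E^{\mathrm{nu}})^*$ say that the resulting differential squares to zero. We denote this augmented dg $\E$-algebra by $\CE(\g)$.

\begin{proposition}\label{prop:CE}\leavevmode
\begin{enumerate}
\item The algebra $\CE(\g)$ is a cell algebra, whose type lists the degrees of a basis of $\g$. Conversely, every cell algebra of type $(n_1,\dots,n_m)$ is equivalent to $\CE(\g)$ for a nilpotent algebra $\g$ with a basis in degrees $n_1,\dots,n_m$.
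\item For every commutative $\kk$-algebra $R$, the Kan complex $\R(\g\otimes R)$ is naturally equivalent to the space of maps of $\Einf$-algebras $\CE(\g)\to R$. The Maurer--Cartan element $0$ corresponds to the augmentation.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\g^{(j)}$ be the span of the values of composites of at least $j$ operations. This is a finite decreasing filtration by subcomplexes, and an operation with an input in $\g^{(j)}$ takes values in $\g^{(j+1)}$. Refine it to a full flag of subcomplexes. For a basis $\xi_1,\dots,\xi_m$ of $\g^*$ adapted to this flag, $d\xi_i$ is a cocycle in the augmentation ideal of the subalgebra generated by $\xi_1,\dots,\xi_{i-1}$. Adjoining $\xi_i$ is a cofibration which models a pushout as in Definition \ref{def:cell}.

Conversely, represent the attaching maps of a cell algebra by cocycles. This gives a differential of the same triangular shape on a free $\E$-algebra with $m$ generators, and therefore a partition $\Linf$-structure on the dual of the generators. Only finitely many operations are non-zero, and composites of depth greater than $m$ vanish. So this structure is nilpotent.

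(2) An $n$-simplex of $\R(\g\otimes R)$ is a twisting morphism $C_*(\Delta^n)\to\g\otimes R$. By duality, this is a map of dg $\E$-algebras $\CE(\g)\to C^*(\Delta^n;R)$. The source is cofibrant, and $C^*(\Delta^\bullet;R)$ is a Reedy fibrant simplicial resolution of $R$.
\end{proof}

\subsection{Integration over perfect rings}

\begin{definition}[$\infty$-morphisms and isogenies]
Let $\mathsf{Nil}$ be the $\infty$-category whose objects are the nilpotent algebras, with
\[
\Map_{\mathsf{Nil}}(\g,\h)=\Map_{\mathsf{CAlg}}(\CE(\h),\CE(\g)).
\]
Its morphisms are represented by strict maps $\CE(\h)\to\CE(\g)$, which we call \emph{$\infty$-morphisms} $\g\rightsquigarrow\h$. We write $\underline{\R}(\g)$ for the pointed functor $R\mapsto\R(\g\otimes R)$ on perfect rings. An $\infty$-morphism is an \emph{isogeny} if it induces an equivalence on $\underline{\R}$.
\end{definition}

Suppose that $\g$ is concentrated in degree $1$. By \cite[Theorem C]{RiL}, applied to $\g\otimes R$, the space $\R(\g\otimes R)$ is the classifying space of the group
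\[
\exp(\g)(R)=(\g\otimes R,\HF).
\]
So $\exp(\g)$ is an algebraic group whose underlying variety is an affine space. The flag in the proof of Proposition \ref{prop:CE} gives it a central series with quotients $\Ga$, hence it is unipotent.

\begin{lemma}\label{lem:free}
Let $\g$ be a nilpotent algebra of dimension $m$ in degree $1$. Then $\kk\otimes_{\CE(\g)}\kk$ is equivalent to $\kk\{x_0\}^{\otimes m}$, and its $\pi_0$ is the Hopf algebra $\mathcal{O}(\exp(\g))$.
\end{lemma}

\begin{proof}
The functor $A\mapsto\kk\otimes_A\kk$ is the suspension in $\mathsf{CAlg}$. It preserves pushouts and sends $\kk\{x_2\}$ to $\kk\{x_1\}$. Hence $\kk\otimes_{\CE(\g)}\kk$ is a cell algebra of type $(0,\dots,0)$. Since $\kk\{x_0\}^{\otimes i}$ has no cohomology in positive degrees, all its attaching maps are null, by induction. Finally, this algebra corepresents $R\mapsto\Omega_0\R(\g\otimes R)$ on discrete rings.
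\end{proof}

\section{The geometric correspondence}

We now prove Theorems \ref{A} and \ref{B}. We first recall the theory of perfect $\Einf$-algebras, and then show that a finite cell structure on a perfect algebra can always be defined before perfection.

\subsection{Perfect algebras}
An $\Einf$-algebra over $\kk$ is \emph{perfect} if the Dyer--Lashof operation $Q^0$ is bijective on its homotopy groups. For a discrete ring, $Q^0$ is the Frobenius. By a \emph{stack} we mean an accessible fpqc hypersheaf of spaces on perfect rings.

\begin{theorem}[{\cite[Sections 1.2 and 1.4]{BS}}]\label{thm:BS}\leavevmode
\begin{enumerate}
\item Perfect algebras are closed under limits and colimits. Their inclusion into all $\Einf$-algebras has a left adjoint $A\mapsto A^\sharp$.
\item The algebra $\kk\{x_n\}^\sharp$ is the colimit of $\kk\{x_n\}\to\kk\{x_n\}\to\cdots$, where each map sends $x_n$ to $Q^0x_n$. Each term has this colimit as its perfection.
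\item The functor which sends $A$ to $\Spec A=\Map(A,-)$ is a contravariant fully faithful embedding of perfect algebras into stacks.
\end{enumerate}
\end{theorem}

These statements are proved over $\Fp$ in \emph{loc.\ cit.} They follow over $\kk$ by passing to objects under $\kk$, and for augmented algebras and pointed stacks in the same way. We have
\[
\underline{\R}(\g)\simeq\Spec\CE(\g)^\sharp,\qquad K(\Ga,n)\simeq\Spec\kk\{x_n\}^\sharp\quad(n\geq0).
\]
In particular, the isogenies are the $\infty$-morphisms inverted by $\CE(-)^\sharp$.

\subsection{Approximation by cell algebras}
A \emph{perfect cell algebra of type} $(n_1,\dots,n_m)$ is defined as in Definition \ref{def:cell}, with $\kk\{x_{n_i+1}\}^\sharp$ in place of $\kk\{x_{n_i+1}\}$. The perfection of a cell algebra is a perfect cell algebra of the same type.

\begin{proposition}\label{prop:approx}
Let $P$ be a perfect cell algebra of type $(n_1,\dots,n_m)$. Then $P$ is the colimit in $\mathsf{CAlg}$ of a sequence $A_0\to A_1\to\cdots$ of cell algebras of type $(n_1,\dots,n_m)$, such that each map $A_j^\sharp\to P$ is an equivalence.
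\end{proposition}

\begin{proof}
We argue by induction on $m$, the case $m=0$ being trivial. Write $P=P'\otimes_S\kk$, where $S=\kk\{x_{n_m+1}\}^\sharp$, and let $P'=\colim_\nu B_\nu$ be given by the induction hypothesis. By Theorem \ref{thm:BS}, we have $S=\colim_jS_j$ with $S_j=\kk\{x_{n_m+1}\}$ and $S_j^\sharp\simeq S$.

Since $S_j$ is compact, the space $\colim_\nu\Map_{/P'}(S_j,B_\nu)$ is contractible. We can therefore choose inductively indices $\nu(0)<\nu(1)<\cdots$, maps $S_j\to B_{\nu(j)}$ over $P'$, and homotopies over $P'$ which make them a map of sequences. The colimit of this map is the attaching map $S\to P'$. Set
\[
A_j=B_{\nu(j)}\otimes_{S_j}\kk .
\]
This is a cell algebra of the required type, and $\colim_jA_j\simeq P$. Perfection preserves pushouts, so $A_j^\sharp\simeq P'\otimes_S\kk=P$.
\end{proof}

\begin{definition}[Unipotent stack]
A pointed stack $X$ is \emph{unipotent of type} $(n_1,\dots,n_m)$, where $n_i\geq0$, if there is a tower $X\simeq X_m\to\cdots\to X_0=*$ in which $X_i$ is the fiber of a pointed map $X_{i-1}\to K(\Ga,n_i+1)$.
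\end{definition}

\begin{theorem}\label{thm:stacks}\leavevmode
\begin{enumerate}
\item If $\g$ is a nilpotent algebra in degrees $\geq0$, then $\underline{\R}(\g)$ is a unipotent stack whose type lists the degrees of a basis of $\g$. Every unipotent stack of type $(n_1,\dots,n_m)$ is equivalent to $\underline{\R}(\g)$ for a nilpotent algebra $\g$ with a basis in degrees $n_1,\dots,n_m$.
\item Let $\mathsf{C}$ be a full subcategory of $\mathsf{Nil}$, consisting of algebras in degrees $\geq0$, which is defined by conditions on the graded dimension of $\g$ and on the equivalence class of $\underline{\R}(\g)$. Then $\underline{\R}$ induces a fully faithful functor from $\mathsf{C}[\mathrm{isog}^{-1}]$ to pointed stacks.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The functor $\Spec$ is fully faithful and sends pushouts to pullbacks. By induction on $m$, it identifies perfect cell algebras of type $(n_1,\dots,n_m)$ with unipotent stacks of that type. Now apply Propositions \ref{prop:approx} and \ref{prop:CE}.

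(2) Let $\g$ be in $\mathsf{C}$. By Proposition \ref{prop:approx}, we have $\CE(\g)^\sharp=\colim_j\CE(\g^j)$ for a tower of isogenies $\cdots\rightsquigarrow\g^1\rightsquigarrow\g^0$ in $\mathsf{C}$. By compactness, the map $\CE(\g)\to\CE(\g)^\sharp$ factors through one of the terms. After reindexing, we get an isogeny $\g^0\rightsquigarrow\g$. For $\h$ in $\mathsf{C}$, compactness of $\CE(\h)$ gives
\begin{equation}\label{eq:fractions}
\colim_j\Map_{\mathsf{Nil}}(\g^j,\h)\simeq\Map_{\mathsf{CAlg}}(\CE(\h)^\sharp,\CE(\g)^\sharp)\simeq\Map_*(\underline{\R}(\g),\underline{\R}(\h)).
\end{equation}
As a functor of $\h$, the right-hand side inverts isogenies. On the other hand, the map
\[
\Map_{\mathsf{Nil}}(\g,-)\longrightarrow\colim_j\Map_{\mathsf{Nil}}(\g^j,-)
\]
is a sequential composite of maps corepresented by isogenies. It thus induces an equivalence on spaces of natural transformations to any functor which inverts isogenies. Hence \eqref{eq:fractions} is the universal such functor under $\Map_{\mathsf{Nil}}(\g,-)$. By the Yoneda lemma, that universal functor is $\Map_{\mathsf{C}[\mathrm{isog}^{-1}]}(\g,-)$.
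\end{proof}

\subsection{Unipotent groups and finite $p$-groups}
For a perfect unipotent group $G$, we denote by $BG$ its classifying stack. The functor $G\mapsto BG$ to pointed stacks is fully faithful.

\begin{theorem}\label{thm:groups}
After inverting isogenies, the functor $\g\mapsto\Omega\underline{\R}(\g)$ gives equivalences between:
\begin{enumerate}
\item nilpotent algebras in degree $1$ and connected perfect unipotent groups;
\item transitive nilpotent algebras in degrees $0$ and $1$ and perfect unipotent groups.
\end{enumerate}
The group attached to $\g$ has dimension $\dim\g_1-\dim\g_0$. If $\kk$ is algebraically closed, the algebras in (2) with $\dim\g_0=\dim\g_1$ give the category of finite $p$-groups.
\end{theorem}

\begin{proof}
Transitivity means that $\underline{\R}(\g)(\overline{\kk})$ is connected. So Theorem \ref{thm:stacks} applies to each of these subcategories, and it remains to determine their essential images.

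We use two standard facts \cite[IV, \S2]{DG70}. A unipotent group has a central series whose quotients are closed subgroups of $\Ga$. If it is smooth and connected, all the quotients can be taken to be $\Ga$, because $\kk$ is perfect. Moreover, a short exact sequence of algebraic groups gives a short exact sequence of sheaves on perfect rings, since perfection preserves faithful flatness.

Let $Z$ be a central subgroup of $G$ which is a closed subgroup of $\Ga$. If $Z=\Ga$, then $BG$ is the fiber of a pointed map $B(G/Z)\to K(\Ga,2)$. Otherwise $Z$ is the kernel of a surjective homomorphism $f\colon\Ga\to\Ga$. In this case $G'=(G\times\Ga)/Z$ is a central extension of $G/Z$ by $\Ga$, and $f$ induces a surjection $G'\to\Ga$ with kernel $G$. So $BG'$ is the fiber of a map $B(G/Z)\to K(\Ga,2)$, and $BG$ is the fiber of a map $BG'\to K(\Ga,1)$. Both steps preserve the connectedness of the space of $\overline{\kk}$-points.

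By induction, $BG$ is a unipotent stack with all $n_i\in\{0,1\}$, and $BG(\overline{\kk})$ is connected. If $G$ is connected, we can take all $n_i=1$. Conversely, $\underline{\R}(\g)=B\exp(\g)^{\perf}$ for $\g$ in degree $1$. This proves (1), and shows that every group occurs in (2).

Now let $X_m\to\cdots\to X_0$ be a tower with all $n_i\in\{0,1\}$ and with $X_m(\overline{\kk})$ connected. The maps $X_i(\overline{\kk})\to X_{i-1}(\overline{\kk})$ are surjective on components, so all these spaces are connected. Assume by induction that $X_{i-1}=BG$ for a perfect unipotent group $G$. There are two cases.

If $n_i=1$, then $X_i=BG'$ for a central extension $G'$ of $G$ by $\Ga$. Since $G$ is affine, the extension is given by a cocycle $G\times G\to\Ga$. A Frobenius power of this cocycle is defined on a smooth model of $G$. Hence $G'$ is a perfect unipotent group, of dimension $\dim G+1$.

If $n_i=0$, then the map $BG\to K(\Ga,1)$ is induced by a homomorphism $\chi\colon G\to\Ga$, and $\pi_0X_i(\overline{\kk})$ is the cokernel of $\chi(\overline{\kk})$. So $\chi$ is surjective. A Frobenius power of $\chi$ is defined on a smooth model of $G$, and is faithfully flat there. Hence $X_i=B\ker\chi$, and $\ker\chi$ has dimension $\dim G-1$.

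This proves (2) and the dimension formula. Over an algebraically closed field, the perfect unipotent groups of dimension $0$ are the finite $p$-groups.
\end{proof}

\begin{remark}
Formula \eqref{eq:fractions} makes the morphisms explicit. Every homomorphism between the groups of $\g$ and $\h$ is induced by a pair $s\colon\g'\rightsquigarrow\g$ and $f\colon\g'\rightsquigarrow\h$, where $s$ is an isogeny. Two $\infty$-morphisms induce the same homomorphism if and only if they become homotopic after precomposition with an isogeny. For a group of order $p^m$, a central series with quotients $\mathbb{Z}/p$ gives an algebra with $\dim\g_0=\dim\g_1=m$.
\end{remark}

\begin{corollary}[Lie's third theorem]\label{cor:third}
Let $G$ be a smooth connected unipotent group over $\kk$. There exist a nilpotent algebra $\g$ in degree $1$, of dimension $\dim G$, and a purely inseparable isogeny $\exp(\g)\to G$. It induces an isomorphism $(\g,\HF)\cong G(\kk)$.
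\end{corollary}

\begin{proof}
Theorem \ref{thm:groups} gives $\h$ in degree $1$ with $\exp(\h)^{\perf}\cong G^{\perf}$. Let $\h^{[N]}$ be the base change of $\h$ along the inverse of the $N$-th power of the Frobenius of $\kk$. Since $\HF$ has integer coefficients, $\exp(\h)^{\perf}$ is the limit of the groups $\exp(\h^{[N]})$ along their relative Frobenius maps. As $G$ is finitely presented, the homomorphism $\exp(\h)^{\perf}\to G$ factors through $\exp(\h^{[N]})$ for some $N$. The resulting homomorphism is an isomorphism on perfections. So it is a purely inseparable isogeny, and it is bijective on $\kk$-points.
\end{proof}

\section{The isogeny cannot be removed}

This section proves Theorem \ref{C}. The group $\exp(\g)$ is the truncation of a smooth spectral group, and we show that this forces extra structure on its adjoint representation. Throughout the section, $\kk$ is algebraically closed.

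\subsection{An obstruction}
Let $G$ be a smooth affine group, $\m\subset\mathcal{O}(G)$ the ideal of the identity, and $\mathfrak{t}=(\m/\m^2)^*$ the adjoint representation. Let $H\subset G(\kk)$ be a subgroup and $c\in G(\kk)$ an element which centralizes $H$. Consider the map
\[
\gamma\colon G\to G,\qquad g\mapsto cgc^{-1}g^{-1}.
\]
If $\gamma^*\m\subset\m^p$, then $\gamma^*$ induces a map $\m/\m^2\to\m^p/\m^{p+1}$. This is the same as a homogeneous polynomial map $\gamma_p\colon\mathfrak{t}\to\mathfrak{t}$ of degree $p$, the \emph{leading term} of $\gamma$.

\begin{proposition}\label{prop:obstruction}
Assume that $G=\exp(\g)$ for a nilpotent algebra $\g$ in degree $1$, and that $\gamma^*\m\subset\m^p$. Then there is a morphism
\[
r\colon(\mathfrak{t}^{\otimes p})^{h\Sy_p}\longrightarrow\mathfrak{t}
\]
in the derived category of $\kk H$-modules such that $r(v^{\otimes p})=\gamma_p(v)$ on $H^0$, for all $v\in\mathfrak{t}$.
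\end{proposition}

\begin{proof}
View $\CE(\g)$ as a pointed object $X$ in the opposite of the $\infty$-category of $\Einf$-algebras. Then $\widetilde G=\Omega X$ is a group object. By Lemma \ref{lem:free}, its augmentation ideal $I$ is the free non-unital $\Einf$-algebra on a finite dimensional vector space, and $\pi_0I=\m$.

The space of $\kk$-points of $X$ is $B(G(\kk))$. Moving the base point defines an action of $G(\kk)$ on the group object $\widetilde G$, which is conjugation. Restrict it along the homomorphism $H\times\mathbb{Z}\to G(\kk)$ defined by $c$. We find that conjugation by $c$ is an $H$-equivariant automorphism of $\widetilde G$. The formula for $\gamma$ therefore defines an $H$-equivariant pointed self-map of $\widetilde G$. Equivalently, we have an $H$-equivariant endomorphism $\widetilde\gamma$ of $I$ which induces $\gamma^*$ on $\pi_0$.

We now use the adic tower $I/I^n$ of a non-unital $\Einf$-algebra, see \cite{HH13,KP17}. It is natural in $I$. The term $L=I/I^2$ is the complex of derived indecomposables, and the fiber of $I/I^{n+1}\to I/I^n$ is naturally the trivial algebra on $(L^{\otimes n})_{h\Sy_n}$. Since $I$ is free, $L$ is the discrete module $\m/\m^2$, and $I/I^n\simeq\bigoplus_{0<j<n}(L^{\otimes j})_{h\Sy_j}$ as a complex. In particular $I/I^p$ is discrete, equal to $\m/\m^p$.

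The algebra $I$ is connective. So an equivariant map from $I$ to the discrete algebra $I/I^p$ is determined by its effect on $\pi_0$. Hence the composite of $\widetilde\gamma$ with $I\to I/I^p$ is equivariantly null. It follows that the composite of $\widetilde\gamma$ with $I\to I/I^{p+1}$ lifts equivariantly to the trivial algebra on $(L^{\otimes p})_{h\Sy_p}$. Derived indecomposables are left adjoint to the trivial algebra functor, so we get an equivariant map
\[
L\longrightarrow(L^{\otimes p})_{h\Sy_p}.
\]
On $\pi_0$, it is the map $\m/\m^2\to\m^p/\m^{p+1}$ induced by $\gamma^*$. Its linear dual is $r$.
\end{proof}

\subsection{A computation with Steenrod operations}
Let $H=\langle h_1,h_2\rangle\cong(\mathbb{Z}/p)^2$. For $\mu\in\kk$, let $V_\mu$ be the vector space $\kk[z]/z^p$, on which $h_1$ acts by $1+z$ and $h_2$ acts by $1+\mu z$. Denote by $v\mapsto v^{(p)}$ the map which raises the coefficients of $v$ to the $p$-th power. It is an equivariant additive map $V_\mu\to V_{\mu^p}$.

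\begin{lemma}\label{lem:steenrod}
Let $\lambda\in\kk\setminus\Fp$. There is no morphism $r\colon(V_\lambda^{\otimes p})^{h\Sy_p}\to V_{\lambda^p}$ in the derived category of $\kk H$-modules such that $r(v^{\otimes p})=v^{(p)}$ for all $v\in V_\lambda$.
\end{lemma}

\begin{proof}
Let $y_i\in H^2(H;\kk)$ be the inflation of the standard generator from the cyclic quotient generated by $h_i$. Put $e=(h_2-1)-\mu(h_1-1)$. Then $\kk H=\kk[e]/e^p\otimes\kk[h_1]/(h_1-1)^p$, and $V_\mu$ is coinduced from the trivial module over $\kk[e]/e^p$. By Shapiro's lemma,
\[
H^*(H;V_\mu)\cong\mathrm{Ext}^*_{\kk[e]/e^p}(\kk,\kk).
\]
The invariant vector $x=z^{p-1}$ corresponds to $1$, and $H^*(H;\kk)$ acts by restriction. Let $y$ be the polynomial generator of degree $2$ on the right-hand side. Rescaling $e$ by a scalar $a$ multiplies $y$ by $a^p$, as one sees on the periodic resolution. So $y_2$ acts by $y$, and $y_1$ acts by $-\mu^py$.

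Set $\ell=y_1+\lambda^py_2$ and $\ell'=y_1+\lambda^{p^2}y_2$. Then $\ell$ annihilates $H^*(H;V_\lambda)$ and $\ell'$ annihilates $H^*(H;V_{\lambda^p})$. On the latter module, $\ell$ acts by $(\lambda^p-\lambda^{p^2})y$. Since $\lambda\notin\Fp$, we get
\begin{equation}\label{eq:nonzero}
\ell^p\,x\neq0\quad\text{in }H^*(H;V_{\lambda^p}).
\end{equation}

Consider the total power operation $\mathrm{P}\colon H^{2j}(H;M)\to H^{2jp}(H\times\Sy_p;M^{\otimes p})$. It is multiplicative and sends $0$ to $0$. For $M=\kk$ it is additive and Frobenius semilinear. We have $\mathrm{P}(y_i)=y_i^p-y_i\,\omega$, where $\omega\in H^{2p-2}(\Sy_p;\kk)$ does not depend on $i$. This is the usual formula for the Steenrod operations on a first Chern class. Therefore $\mathrm{P}(\ell)=\ell^p-\ell'\omega$. Applying $\mathrm{P}$ to the relation $\ell x=0$ in $H^2(H;V_\lambda)$ gives
\[
\ell^p\,x^{\otimes p}=\ell'\,\omega\,x^{\otimes p}\quad\text{in }H^*(H\times\Sy_p;V_\lambda^{\otimes p}).
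\]
A morphism $r$ as in the statement would induce an $H^*(H;\kk)$-linear map from this module to $H^*(H;V_{\lambda^p})$, sending $x^{\otimes p}$ to $x$. We would get $\ell^px=\ell'\,r(\omega x^{\otimes p})=0$. This contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{The example}
Let $V$ be the ring scheme $R\mapsto R[z]/z^p$ over $\Fp$, and let $U=1+zV$ be its group of principal units. Define
\[
G=(V\times V)\rtimes(\Ga\times U),\qquad(a,u)\cdot(v,w)=\big(uv,\;u^{(p)}(w+a\,v^{(p)})\big).
\]
This is a smooth connected unipotent group of dimension $3p$.

\begin{theorem}\label{thm:counter}
Over no field of characteristic $p$ is $G$ isomorphic to $\exp(\g)$ for a nilpotent algebra $\g$ in degree $1$.
\end{theorem}

\begin{proof}
By base change, we may work over an algebraically closed field $\kk$. Choose $\lambda\in\kk\setminus\Fp$. Let $H\cong(\mathbb{Z}/p)^2$ be the subgroup of $U(\kk)$ generated by $1+z$ and $1+\lambda z$, and let $c=1\in\Ga(\kk)$. Then $c$ centralizes $H$.

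An element $h\in H$ acts by conjugation as $(v,w,a,u)\mapsto(hv,h^{(p)}w,a,u)$. So $\mathfrak{t}$ is the direct sum of $V_\lambda$, $V_{\lambda^p}$ and a trivial module. Moreover
\[
\gamma(v,w,a,u)=(0,v^{(p)},0,1).
\]
Thus $\gamma^*\m\subset\m^p$, and $\gamma_p$ sends $v\in V_\lambda$ to $v^{(p)}\in V_{\lambda^p}$. If $G$ were of the form $\exp(\g)$, Proposition \ref{prop:obstruction} would give a morphism $r$. Composing it with the inclusion of $V_\lambda$ and the projection to $V_{\lambda^p}$ would contradict Lemma \ref{lem:steenrod}.
\end{proof}

\begin{remark}
The substitution $w=w'^{(p)}$, $a=a'^p$ removes the Frobenius from the definition of $G$, and does not change $G^{\perf}$. This is how the obstruction disappears after an isogeny. We do not determine which groups in a given isogeny class are of the form $\exp(\g)$.
\end{remark}

\section{The group theoretic correspondence}

This section proves Theorems \ref{D} and \ref{E}. The field $\kk$ is algebraically closed. We attach a coalgebra to each simplicial absolute $p$-group, and show that this functor is fully faithful. A Whitehead theorem for solvable coalgebras then determines its image.

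\subsection{Absolute $p$-groups}
For a group $G$, put $\Gamma_1G=G$ and $\Gamma_{n+1}G=(\Gamma_nG)^p[G,\Gamma_nG]$. Let $\mathsf{N}_n$ be the variety of groups with $\Gamma_nG=1$, and let $T_n(S)$ be its free object on a set $S$. The functors $T_n$ form a tower of monads on sets. Its limit $T=\lim_nT_n$ is an accessible monad.

\begin{definition}[Absolute $p$-group]
An \emph{absolute $p$-group} is an algebra over the monad $T$.
\end{definition}

An element of $T(S)$ is an infinite word in $S$ which converges along the series $\Gamma_n$. An absolute $p$-group is thus a group in which all such words can be evaluated. If $S$ is finite, $T(S)$ is the free pro-$p$ group on $S$; in particular $T(*)=\Zp$. Each $\mathsf{N}_n$ is a full reflective subcategory of absolute $p$-groups. The reflection $Q_n$ satisfies $Q_nT(S)=T_n(S)$, and $\mathsf{N}_2$ is the category of $\Fp$-vector spaces.

Simplicial groups are Kan complexes. So by \cite[II.4, Theorem 4]{Qui67}, simplicial absolute $p$-groups form a simplicial model category, with weak equivalences and fibrations detected on simplicial sets. It is combinatorial, and its cofibrant objects are degreewise retracts of free objects. The functors $Q_n$ are left Quillen. Let $\mathsf{A}$ be the associated $\infty$-category. The underlying space functor is conservative and corepresented by $\Zp$, so $\Zp$ generates $\mathsf{A}$ under colimits.

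\begin{lemma}\label{lem:prozero}
For every set $S$ and every $t\geq2$, the tower $\{H_t(T_n(S);\Fp)\}_n$ is pro-zero.
\end{lemma}

\begin{proof}
If $S$ is finite, these are finite groups. The colimit of their duals is the continuous cohomology of a free pro-$p$ group in degree $t$, which vanishes. This proves the finite case. We reduce to it by a polynomiality argument, in the spirit of \cite[Section 4]{BB}.

Killing one generator defines an idempotent endomorphism of $T_n(S)$, and these idempotents commute. They give a decomposition, compatible with the tower,
\[
H_t(T_n(S);\Fp)=\bigoplus_{S'\subset S\text{ finite}}h_n(S'),
\]
where $h_n(S')\subset H_t(T_n(S');\Fp)$ is the common kernel of the idempotents of $S'$.

Fix $n$, and let $|S|=d$ be finite. The group $\Gamma_{i+1}/\Gamma_{i+2}$ is generated by the $p$-th powers of generators of $\Gamma_i/\Gamma_{i+1}$ and by their commutators with $S$. So $T_n(S)$ has order $p^N$, with $N$ bounded by a polynomial in $d$. The Hochschild--Serre spectral sequences of a central series give $\dim H_t(T_n(S);\Fp)\leq\binom{t+N-1}{t}$. Hence
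\[
\sum_j\binom dj\dim h_n(\{1,\dots,j\})
\]
grows polynomially in $d$. It follows that there is a $J$ such that $h_n(S')=0$ for $|S'|>J$. By the finite case, there is an $n'$ such that $h_{n'}(S')\to h_n(S')$ is zero whenever $|S'|\leq J$. This $n'$ works for every set $S$.
\end{proof}

\subsection{Solvable coalgebras}
Let $\mathsf{Cog}$ be the $\infty$-category of counital $\Einf$-coalgebras in $\mathsf{D}(\kk)$. It is presentable, its colimits are computed on underlying complexes, and its finite products are tensor products. Let $\mathsf{Cog}_*$ be the $\infty$-category of pointed objects. The chains functor $X\mapsto\kk[X]$ has a right adjoint $\pt=\Map(\kk,-)$. A coalgebra is \emph{connected} if it is connective and $H_0\cong\kk$. For a map $C\to D$, we write $H_*(D,C)$ for the homology of its cofiber.

\medskip

\textbf{The Frobenius.} We recall some constructions from \cite[Section 3]{BB}. Let $\varphi$ be the Frobenius of $\kk$. The Tate construction $M\mapsto(M^{\otimes p})^{tC_p}$ is an exact endofunctor of $\mathsf{D}(\kk)$. There is a natural projection from its $n$-th homology to $\varphi^*H_n(M)$, compatible with shifts. So a map $M\to(M^{\otimes p})^{tC_p}$ gives a \emph{Frobenius module}
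\[
\Fr\colon H_n(M)\longrightarrow\varphi^*H_n(M).
\]
Complexes endowed with such a map form a stable $\infty$-category, on which $H_*$ is a homological functor to Frobenius modules. A coalgebra defines an object of it, by means of its $p$-fold coproduct.

A Frobenius module is \emph{solvable} if it is of the form $\kk\otimes W$, where $W$ is an $\Fp$-vector space on which $\Fr$ is the identity. A coalgebra is solvable if its homology is. The coalgebras $\kk[X]$ are solvable. By the Artin--Schreier sequence, the functor $W\mapsto\kk\otimes W$ is fully faithful at the derived level. Hence solvable modules are closed under sums, kernels, cokernels and extensions. It follows that solvable coalgebras are closed under colimits.

\begin{theorem}[\cite{BB}]\label{thm:BB}\leavevmode
\begin{enumerate}
\item If $X$ is nilpotent and $p$-complete, then $X\to\pt(\kk[X])$ is an equivalence.
\item Let $C$ be a coalgebra, $W$ an $\Fp$-vector space and $n\geq1$. Every map of Frobenius modules $H_n(C)\to\kk\otimes W$ is induced by a map of coalgebras $C\to\kk[K(W,n)]$.
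\end{enumerate}
\end{theorem}

The first point is their full faithfulness theorem. The second follows from their Artin--Schreier pullback square \cite[Sections 3 and 7]{BB}. This square presents $\kk[K(W,n)]$ as the fiber of an endomorphism $1-F$ of the cofree coalgebra on $\kk\otimes W[n]$. Homotopy classes of maps from $C$ to this cofree coalgebra are linear maps $f\colon H_n(C)\to\kk\otimes W$, and $F$ acts by $f\mapsto\varphi^*f\circ\Fr$.

\subsection{A Whitehead theorem}
In this subsection and the next, limits are taken in connective coalgebras. The functor $\pt$ preserves them.

Call a tower of connective complexes \emph{convergent} if its homology is pro-constant in each degree. By the Milnor sequence, the map from its limit to the tower is then a pro-isomorphism on homology. Call a cosimplicial complex \emph{convergent} if its $s$-th normalized term $N^s$ is $2s$-connective for all $s$.

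\begin{lemma}\label{lem:limits}
A tower or a cosimplicial object of coalgebras whose underlying diagram is convergent has a limit, which is computed on underlying complexes.
\end{lemma}

\begin{proof}
We claim that convergent diagrams are closed under tensor products, and that $\lim$ is symmetric monoidal on them. For towers, this is the K\"unneth formula. For cosimplicial objects, $N^s(M\otimes M')$ is a sum of terms $N^aM\otimes N^bM'$ with $a+b\geq s$, so it is $2s$-connective. The fiber of $\Tot M\to\Tot_sM$ is $(s+1)$-connective, so $\Tot M$ is connective and commutes with tensoring by a connective complex. The totalization of $M\otimes M'$ is the double totalization of the external tensor product, and the claim follows.

Hence the constant diagram functor and $\lim$ form a symmetric monoidal adjunction between connective complexes and convergent diagrams. This adjunction lifts to coalgebras.
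\end{proof}

\begin{lemma}\label{lem:fiber}
Let $D$ be a connected solvable coalgebra, $K$ a pointed $(n-1)$-connected space with $n\geq2$, and $D\to\kk[K]$ a map. Then $D'=D\times_{\kk[K]}\kk$ is connected and solvable. Moreover $H_j(D,D')=0$ for $j<n$, and the natural map $H_n(D,D')\to H_n(K;\kk)$ is bijective.
\end{lemma}

\begin{proof}
The pullback is the totalization of the cobar construction $[s]\mapsto D\otimes\kk[K]^{\otimes s}$. Its normalized terms $N^s=D\otimes\widetilde C_*(K;\kk)^{\otimes s}$ are $sn$-connective, so Lemma \ref{lem:limits} applies. Each $D\otimes\kk[K]^{\otimes s}$ is a colimit of copies of $D$, hence is solvable. In a given degree, the homology of $D'$ is that of a partial totalization. This is a finite limit of objects with solvable homology. So $D'$ is solvable.

The cofiber of $D'\to D$ is the limit of a tower with layers $N^s[1-s]$, for $s\geq1$. The first layer is $n$-connective and the others are $(n+1)$-connective. Thus $H_j(D,D')=0$ for $j<n$, which implies that $D'$ is connected, and $H_n(D,D')=H_0(D)\otimes H_n(K;\kk)$. The last assertion follows by naturality, comparing with the case $D=\kk[K]$.
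\end{proof}

\begin{proposition}[Hurewicz theorem]\label{prop:hurewicz}
Let $C\to D$ be a map of connected solvable coalgebras, and let $n\geq2$. Assume that $H_j(D,C)=0$ for $j<n$, and write $H_n(D,C)=\kk\otimes W$. Then every fiber of $\pt(C)\to\pt(D)$ is $(n-2)$-connected, and its $\pi_{n-1}$ surjects onto $W$.
\end{proposition}

\begin{proof}
We construct a tower $\cdots\to D_1\to D_0=D$ of connected solvable coalgebras under $C$, with $H_j(D_i,C)=0$ for $j<n$. Given $D_i$, the pushout $D_i/C=D_i\sqcup_C\kk$ is a pointed solvable coalgebra. Write $H_j(D_i,C)=\kk\otimes W_{i,j}$, and put
\[
K_i=\prod_{j=n}^{n+i}K(W_{i,j},j).
\]
By Theorem \ref{thm:BB}(2), there is a map $D_i/C\to\kk[K_i]$ whose $j$-th component induces the identity of $\kk\otimes W_{i,j}$. It can be made pointed, since $\pt(\kk[K_i])\simeq K_i$ is connected. Set $D_{i+1}=D_i\times_{\kk[K_i]}\kk$. It receives a map from $C$.

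By Lemma \ref{lem:fiber}, $D_{i+1}$ is connected and solvable, the groups $H_j(D_i,D_{i+1})$ vanish for $j<n$, and $H_n(D_i,C)\to H_n(D_i,D_{i+1})$ is bijective. The exact sequence of the triple gives $H_j(D_{i+1},C)=0$ for $j<n$. This completes the construction.

The composite $D_{i+1}/C\to D_i/C\to\kk[K_i]$ is null. Its second map is injective on homology in degrees $n,\dots,n+i$. So $H_j(D_{i+1},C)\to H_j(D_i,C)$ is zero in these degrees, and $\{H_j(D_i,C)\}_i$ is pro-zero for every $j$. By Lemma \ref{lem:limits}, we get $C\simeq\lim_iD_i$.

Fix a point of $\pt(D)$, and let $Y_i$ be the fiber of $\pt(D_i)\to\pt(D)$ over it. Then $Y_0=*$, and $Y_{i+1}$ is the fiber of a map $Y_i\to K_i$. Since $K_i$ is $(n-1)$-connected, every $Y_i$ is $(n-2)$-connected, and $\pi_{n-1}Y_{i+1}\to\pi_{n-1}Y_i$ is surjective. By the Milnor sequence, $\lim_iY_i$ is $(n-2)$-connected, and its $\pi_{n-1}$ surjects onto $\pi_{n-1}Y_1=W$.
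\end{proof}

\begin{theorem}[Whitehead theorem]\label{thm:whitehead}
If $C$ is a connected solvable coalgebra, then $\pt(C)$ is connected. A map $f\colon C\to D$ of connected solvable coalgebras is an equivalence if $\pt(f)$ is.
\end{theorem}

\begin{proof}
For the first assertion, apply Proposition \ref{prop:hurewicz} to $C\to\kk$, with $n=2$.

Assume that $\pt(f)$ is an equivalence, and write $H_1(D,C)=\kk\otimes W$. Choose a pointed map $D/C\to\kk[K(W,1)]$ which induces the identity on $H_1$. Then $D\to\kk[K(W,1)]$ is surjective on $H_1$. By Proposition \ref{prop:hurewicz} with $n=2$, the map $\pt(D)\to K(W,1)$ has connected fibers, so it is surjective on $\pi_1$. But it is null on $\pt(C)\simeq\pt(D)$. Hence $W=0$.

Now apply Proposition \ref{prop:hurewicz} to $f$, by induction on $n\geq2$. The fibers of $\pt(f)$ are contractible, so $H_n(D,C)=0$ for all $n$.
\end{proof}

\subsection{The equivalence}
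Let $G$ be a cofibrant simplicial absolute $p$-group. Denote by $B$ the classifying space of a simplicial group, and define
\[
\Phi(G)=\lim_n\kk[B\,Q_nG].
\]

\begin{proposition}\label{prop:Phi}
The tower defining $\Phi(G)$ is convergent, and $\Phi$ induces a colimit-preserving functor $\mathsf{A}\to\mathsf{Cog}_*$ with $\Phi(\Zp)\simeq\kk[S^1]$.
\end{proposition}

\begin{proof}
The reduced chains of $BQ_nG$ are the geometric realization of $[s]\mapsto\widetilde C_*(BQ_nG_s;\kk)$. For $n\geq2$, truncating each term to its first homology gives a natural map
\[
\widetilde C_*(BQ_nG;\kk)\longrightarrow\kk\otimes N(Q_2G)[1],
\]
where $N$ denotes the normalized complex. In each degree, the homology of its fiber has a finite filtration by subquotients of the groups $H_t(Q_nG_s;\kk)$ with $t\geq2$. These form pro-zero towers by Lemma \ref{lem:prozero}, since $G_s$ is a retract of a free object.

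So the tower is convergent. By Lemma \ref{lem:limits}, the reduced complex of $\Phi(G)$ is naturally $\kk\otimes N(Q_2G)[1]$. As $Q_2$ is left Quillen, this expression inverts weak equivalences between cofibrant objects and preserves homotopy colimits. The reduced complex functor on $\mathsf{Cog}_*$ is conservative and preserves colimits. Hence $\Phi$ descends to $\mathsf{A}$ and preserves colimits. Finally, the generator of $\Zp$ gives a map $\kk[S^1]\to\Phi(\Zp)$ which is an isomorphism on homology.
\end{proof}

We now return to Lie algebras. By \cite[Section 1.4]{RiL}, qp-complete absolute partition $\Linf$-algebras with their transferred weak equivalences are Quillen equivalent to coalgebras over the cofibrant operad $\Omega\mathrm{B}\E^{\mathrm{nu}}$. By \cite[Theorems B, C and D]{PRY}, the latter present non-counital $\Einf$-coalgebras in $\mathsf{D}(\kk)$, that is $\mathsf{Cog}_*$, and cellular chains present the functor $X\mapsto\kk[X]$. Under these equivalences, $\R$ corresponds to $\pt$ by adjunction. The $\pi$-equivalences contain the transferred weak equivalences, and they correspond to the maps inverted by $\Omega\,\pt$.

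\begin{theorem}\label{thm:absolute}
The functor $\Phi$ is an equivalence from $\mathsf{A}$ onto the full subcategory of connected solvable coalgebras in $\mathsf{Cog}_*$. Its right adjoint induces an equivalence
\[
\mathsf{abs}~\mathcal{L}_\infty^\pi\text{-}\mathsf{alg}^{\mathsf{qp}\text{-}\mathsf{comp}}[\pi\text{-}\mathrm{equiv}^{-1}]\simeq\mathsf{A},
\]
which sends $\g$ to a simplicial absolute $p$-group with underlying space $\Omega_0\R(\g)$.
\end{theorem}

\begin{proof}
Let $\Psi$ be the right adjoint of $\Phi$. The underlying space of $\Psi(C)$ is $\Map_*(\kk[S^1],C)=\Omega\,\pt(C)$.

Let $G$ be cofibrant. The simplicial group $Q_nG$ has a finite central series whose quotients are simplicial $\Fp$-vector spaces. So $BQ_nG$ is nilpotent and $p$-complete. By Theorem \ref{thm:BB}(1),
\[
\Omega\,\pt(\Phi G)\simeq\lim_n\Omega BQ_nG\simeq\lim_nQ_nG .
\]
There are two natural maps from the underlying space of $G$ to this limit: the unit of the adjunction, and the map given by the projections $G\to Q_nG$. For $G=\Zp$, both send $1$ to $1$. The underlying space functor is corepresented by $\Zp$, so the two maps agree by the Yoneda lemma.

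The second map is an equivalence. Indeed, $G$ is degreewise a retract of a free object, so it is the strict limit of the $Q_nG$. The transition maps are surjections of simplicial groups, hence fibrations. Therefore the unit is an equivalence, and $\Phi$ is fully faithful.

The image of $\Phi$ is generated under colimits by $\kk[S^1]$, so it consists of connected solvable coalgebras. Conversely, let $C$ be pointed, connected and solvable. The counit $\Phi\Psi C\to C$ is inverted by $\Psi$, hence by $\Omega\,\pt$. By Theorem \ref{thm:whitehead}, it is an equivalence.

Finally, $\Psi$ has a fully faithful left adjoint. It therefore exhibits $\mathsf{A}$ as the localization of $\mathsf{Cog}_*$ at the maps inverted by $\Psi$, and these are the $\pi$-equivalences.
\end{proof}

\begin{corollary}[Malcev correspondence]
The functor $\g\mapsto\pi_1(\R(\g),0)$ identifies the algebras with $\pi_n(\R(\g),0)=0$ for all $n\geq2$, up to $\pi$-equivalences, with the category of absolute $p$-groups.
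\end{corollary}

\begin{proof}
For a simplicial absolute $p$-group $G$, the image of $G_1\to G_0\times G_0$ is a subalgebra and an equivalence relation. So $\pi_0G$ is an absolute $p$-group, and $\pi_0$ is left adjoint to the constant object functor. It follows that absolute $p$-groups are the objects of $\mathsf{A}$ with discrete underlying space.
\end{proof}

\subsection{Monadicity}

\begin{theorem}\label{thm:monadic}\leavevmode
\begin{enumerate}
\item The functor $\g\mapsto\Omega_0\R(\g)$ exhibits qp-complete absolute partition $\Linf$-algebras up to $\pi$-equivalences as monadic over spaces.
\item Every right adjoint functor from this $\infty$-category to a semiadditive $\infty$-category is zero. In particular, it is not monadic over $\mathsf{D}(\kk)$, nor over $\mathsf{D}(\kk)_{\geq n}$ for any $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{thm:absolute}, this is the underlying space functor of $\mathsf{A}$, which is a conservative right adjoint. A simplicial object of $\mathsf{A}$ is represented by a Reedy cofibrant bisimplicial absolute $p$-group. Its colimit is the diagonal, which is also the colimit of the underlying spaces. So the functor preserves geometric realizations, and the Barr--Beck--Lurie theorem applies \cite[Theorem 4.7.3.5]{HA}.

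(2) Let $\mathsf{B}$ be semiadditive, and let $L$ be a left adjoint from $\mathsf{B}$ to pointed connected solvable coalgebras. It suffices to show that $L$ is zero. Let $M\in\mathsf{B}$ and $C=L(M)$. The diagonal $M\to M^{\times p}\simeq M^{\sqcup p}$ gives a $C_p$-equivariant map $\nabla\colon C\to\bigvee_pC$, whose composite with each projection is the identity.

The $C_p$-object $C^{\times p}=C^{\otimes p}$ is coinduced. Hence the composite of $\nabla$ with $\bigvee_pC\to C^{\otimes p}$ is equivariantly homotopic to the $p$-fold coproduct. Let $\widetilde C$ be the reduced complex of $C$. The induced map $\bigoplus_p\widetilde C\to\widetilde C^{\otimes p}$ has an induced source, and it is null on one summand. So it is equivariantly null.

Therefore the reduced coproduct $\widetilde C\to(\widetilde C^{\otimes p})^{hC_p}$ is null, and $\Fr$ vanishes on $H_*(\widetilde C)$. Since $C$ is solvable, $\widetilde C=0$.
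\end{proof}

\begin{thebibliography}{DG70}

\bibitem[BB]{BB} T.~Bachmann and R.~Burklund, \emph{$\Einf$-coalgebras and $p$-adic homotopy theory}, arXiv:2402.15850.

\bibitem[BF04]{BF04} C.~Berger and B.~Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004).

\bibitem[BK72]{BK72} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem[BCN]{BCN} L.~Brantner, R.~Campos and J.~Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.

\bibitem[BM]{BM} L.~Brantner and A.~Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[BS]{BS} R.~Burklund and V.~Subramanian, \emph{Fixed points via tilting}, arXiv:2611.01985.

\bibitem[Car81]{Car81} G.~Carlsson, \emph{A counterexample to a conjecture of Steenrod}, Invent. Math. 64 (1981).

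\bibitem[DG70]{DG70} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson, 1970.

\bibitem[DD77]{DD77} E.~Dror and W.~G. Dwyer, \emph{A long homology localization tower}, Comment. Math. Helv. 52 (1977).

\bibitem[HH13]{HH13} J.~E. Harper and K.~Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. 17 (2013).

\bibitem[Hin15]{Hin15} V.~Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015).

\bibitem[KP17]{KP17} N.~J. Kuhn and L.~A. Pereira, \emph{Operad bimodules and composition products on Andr\'e--Quillen filtrations of algebras}, Algebr. Geom. Topol. 17 (2017).

\bibitem[Laz54]{Laz54} M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954).

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Man01]{Man01} M.~A. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology 40 (2001).

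\bibitem[PRY]{PRY} D.~Petersen, V.~Roca i Lucio and S.~Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem[Qui67]{Qui67} D.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem[Qui69]{Qui69} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969).

\bibitem[RiL]{RiL} V.~Roca i Lucio, \emph{Higher Lie theory in positive characteristic}, arXiv:2306.07829.

\bibitem[To\"e06]{Toe06} B.~To\"en, \emph{Champs affines}, Selecta Math. 12 (2006).

\end{thebibliography}

\end{document}
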